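\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=1pt,topsep=5pt,parsep=0pt}
\setlist[enumerate]{label={\rm(\arabic*)}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Higher cluster tilting objects and the Euler form\\ of a Dynkin quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

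\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: 18G80; 16G70, 16E35.}
\footnotetext{Keywords: $d$-cluster tilting objects; Euler form; locally finite triangulated categories; derived equivalences.}}

\begin{abstract}
Bin, Han and Hu determined which triangulated categories with finitely many indecomposable objects have a $d$-cluster tilting object. We give a short proof of their ADE criterion by means of the Euler form. Necessity follows from linear algebra in the Grothendieck group, and sufficiency from explicit sets of vertices in the Auslander--Reiten quiver. Neither geometric models nor enumeration are needed. The same sets give a short proof of their second main theorem, that the $d$-cluster tilting objects of a Frobenius model have derived equivalent endomorphism algebras.
\end{abstract}

\section{Introduction}

Higher Auslander--Reiten theory \cite{Iyama} starts from a $d$-cluster tilting object, so one wants to know which categories contain one. A basic test case is that of triangulated categories with finitely many indecomposable objects. Each component of the Auslander--Reiten quiver is then a quotient $\Z\Delta/G$, with $\Delta$ Dynkin and $G$ infinite cyclic \cite{XZ,Amiot}. Burban, Iyama, Keller and Reiten studied the $2$-Calabi--Yau case \cite{BIKR}. Darp\"o and Iyama treated self-injective Nakayama algebras by passing to invariant subcategories of a derived category \cite{DI}, and Darp\"o and Kringeland treated representation-finite symmetric algebras \cite{DK}. On the combinatorial side, Eu and Fu counted rotation-invariant faces of generalized cluster complexes, type by type \cite{EF}.

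The general answer is due to Bin, Han and Hu \cite{BHH}. It is expressed through an integer $L_G$, whose definition is recalled in Section~\ref{sec-existence}.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{theo-existence}). {\em A locally finite triangulated category with Auslander--Reiten quiver $\Z\Delta/G$, for a Dynkin tree $\Delta$ and a non-trivial weakly admissible group $G$, has a $d$-cluster tilting object exactly when $L_G$ is as in Table~\ref{tab-conditions}.}

\medskip
In \cite{BHH}, necessity is proved with polygons in type $\mathbb A$, with a parity analysis of tagged arcs in a punctured polygon in type $\mathbb D$, and with tables of Hom-hammocks in type $\mathbb E$. Sufficiency is deduced from a count of all solutions.

Our proof starts from the observation that rigidity in $\Z\Delta$ is a vanishing condition on the Euler form (Lemma~\ref{lem-euler}). A $G$-stable $d$-cluster tilting subset therefore yields a semiorthogonal basis
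\[
X,\ \gamma X,\ \ldots,\ \gamma^{\ell-1}X
\]
of the Grothendieck group. If $\ell>1$, then $\gamma$ must be an $\ell$-th root of $\tau^{-1}[d]$, and Serre duality prescribes the sign of $\det\gamma$. This sign accounts both for the parity conditions in type $\mathbb D$ and for the absence of $L_G=8$ in type $\mathbb E_8$. For the converse we write down one set $X$ in each case. We do not recover the counting formulas of \cite{BHH}, which the criterion no longer needs.

The same sets lead to the second main theorem of \cite{BHH}.

\medskip
\noindent{\bf Theorem B} (Theorem \ref{theo-derived}). {\em Let $\E$ be a Frobenius category with a projective generator, whose stable category is Hom-finite and Krull--Schmidt and has finitely many indecomposable objects. Then all $d$-cluster tilting objects of $\E$ have derived equivalent endomorphism algebras.}

\medskip
Here we keep the strategy of \cite{BHH}, which is to shift until a common summand appears and then apply Iyama--Yoshino reduction. However, we run the induction over all triangulated categories with finitely many indecomposable objects. The reduced categories then need not be identified, and no mutations have to be carried through a covering.

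Several other ingredients have precedents. The passage to $\Z\Delta$ follows \cite{DI,BHH}, and the orbit count that opens our necessity proof is used in \cite{BHH}. For the relation of higher clusters to reflection factorizations and exceptional sequences, see \cite{Tzanaki,IS,BRT}. The basis above is a numerical version of a rectangular Lefschetz decomposition \cite{Kuznetsov}. Hanihara \cite{Hanihara} obtains cluster tilting objects from such decompositions by dg methods, and Lemma~\ref{lem-seed} is an elementary counterpart of that construction. No result of \cite{BHH} is used in the proofs.

\section{Preliminaries}

We work over an algebraically closed field $k$ and fix $d\geq1$. All triangulated categories are $k$-linear, Hom-finite and Krull--Schmidt.

\subsection{Dynkin quivers and coverings}

{\bf The quiver $\Z\Delta$}. Let $\Delta$ be a Dynkin tree with $n$ vertices and Coxeter number $h$. The tree $\mathbb A_n$ is the path $1,\ldots,n$. The tree $\mathbb D_n$ is the path $1,\ldots,n-2$ with $n-1$ and $n$ attached to $n-2$. The tree $\mathbb E_n$ is the path $1,2,3,5,\ldots,n$ with $4$ attached to $3$.

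Call the vertices of $\Delta$ even or odd, in such a way that neighbours have opposite parity. The vertices of $\Z\Delta$ are the pairs $x=(t,v)\in\Z\times\Delta_0$ with $t$ and $v$ of the same parity. There is an arrow $(t,v)\to(t+1,v')$ whenever $v,v'$ are neighbours, and $\tau(t,v)=(t-2,v)$. We call $p(x)=t$ the {\em height} and $v$ the {\em level} of $x$.

We use the following standard facts; see \cite[I.5]{Happel} and \cite[\S2]{Amiot}. The mesh category of $\Z\Delta$ is the category of indecomposable objects of $\D=\D^b(k\Delta)$, and any slice consists of the indecomposable projective modules for some orientation of $\Delta$. The Serre functor is $\tau S$, where $S=[1]$. We have $S^2=\tau^{-h}$, and
\[
S=\tau^{-(n-1)}\phi^n\ \text{ for }\mathbb D_n,\qquad
S=\tau^{-9}\ \text{ for }\mathbb E_7,\qquad
S=\tau^{-15}\ \text{ for }\mathbb E_8,
\]
where $\phi$ exchanges the levels $n-1$ and $n$. In type $\mathbb A_n$, the shift $S$ exchanges the levels $v$ and $n+1-v$, and $\Aut(\Z\Delta)=\langle\tau,S\rangle$. In the other types, $\Aut(\Z\Delta)=\langle\tau\rangle\times\Aut\Delta$. So every automorphism $g$ comes from a triangle autoequivalence of $\D$ and commutes with $\tau$ and $S$. It adds a constant $p(g)$ to all heights, with $p(\tau)=-2$ and $p(S)=h$. If $p(g)=0$, then $g$ acts on the levels alone, as an automorphism of $\Delta$. In type $\mathbb A_n$ the only such $g\neq1$ is $\tau^{(n+1)/2}S$, for odd $n\geq3$. Put
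\[
F=\tau^{-1}S^d,\qquad M=p(F)=dh+2.
\]

\medskip
{\bf $d$-cluster tilting subsets}. Let $\T$ be a locally finite triangulated category. A subset $\cU\subseteq\ind\T$ is {\em $d$-rigid} if $\Hom(\cU,\cU[i])=0$ for $1\leq i\leq d$. It is {\em $d$-cluster tilting} if
\[
\cU=\{y\mid\Hom(\cU,y[i])=0,\ 1\leq i\leq d\}
=\{y\mid\Hom(y,\cU[i])=0,\ 1\leq i\leq d\}.
\]
Functorial finiteness is automatic here. An object is $d$-cluster tilting if its set of indecomposable summands is. By Serre duality, $d$-cluster tilting subsets are stable under $\tau^{-1}[d]$; see \cite[Proposition 3.4]{IY}, where they are called $(d+1)$-cluster tilting.

Suppose that $\T$ has Auslander--Reiten quiver $\Z\Delta/G$, with $G\neq1$ weakly admissible, and let $\pi:\Z\Delta\to\Z\Delta/G$ be the projection. By \cite[\S\S2, 4, 5]{Amiot}, we have $G=\langle\eta\rangle$ with $p(\eta)\neq0$, and
\[
\Hom_\T(\pi x,(\pi y)[i])\cong\bigoplus_{g\in G}\Hom_\D(x,gy[i]).
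\]
Hence $\pi^{-1}$ identifies the basic $d$-cluster tilting objects of $\T$ with the $\eta$-stable $d$-cluster tilting subsets of $\Z\Delta$. (For $G=1$ there is no such object, since a non-empty $F$-stable set is infinite.)

A basic $d$-rigid object of the $d$-cluster category $\D/F$ is $d$-cluster tilting if and only if it has $n$ indecomposable summands \cite[Theorem 3.3]{ZZ}. In $\Z\Delta$ this reads as follows.

\begin{Theo}[\cite{ZZ}]\label{theo-rank}
A subset of $\Z\Delta$ is $d$-cluster tilting if and only if it is $d$-rigid and is a union of exactly $n$ orbits of $F$.
\end{Theo}

\subsection{The Euler form}

Let $K=K_0(\D)\otimes\mathbb Q$, with the Euler form $\chi(x,y)=\sum_i(-1)^i\dim\Hom(x,y[i])$. This form is non-degenerate and invariant under $\Aut(\Z\Delta)$. Serre duality gives
\begin{equation}\label{eq-serre}
\chi(y,\tau x)=-\chi(x,y),\qquad \chi(Fx,y)=(-1)^{d+1}\chi(y,x).
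\end{equation}
Determinants of automorphisms are taken on $K$. The first equality gives $\det\tau=(-1)^n$.

\begin{Lem}\label{lem-euler}
Let $x,y\in\Z\Delta$ and $\delta=p(x)-p(y)$.
\begin{enumerate}
\item If $\Hom(x,y[i])\neq0$, then $\delta\leq ih\leq\delta+h-2$.
\item We have $\chi(x,x)=1$. If $x\neq y$ and $\delta\in\{0,1\}$, then $\chi(x,y)=0$.
\item $\Hom(x,y[i])\neq0$ for some $1\leq i\leq d$ if and only if $0<\delta<M$ and $\chi(x,y)\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\Hom(x,y[i])\neq0$, then also $\Hom(y[i],\tau Sx)\neq0$. So there are paths from $x$ to $y[i]$ and from $y[i]$ to $\tau Sx$, and comparing heights gives (1). For $\delta=1$ no $i$ satisfies (1). For $\delta=0$ only $i=0$ does, and the path from $x$ to $y$ must be trivial. This gives (2).

At most one $i$ satisfies (1), so $\chi(x,y)\neq0$ exactly when some $\Hom(x,y[i])$ is non-zero. For this $i$, the inequalities in (1) show that $i\geq1$ if and only if $\delta>0$, and that $i\leq d$ if and only if $\delta<dh+2$. This gives (3).
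\end{proof}

Let $\Sigma$ be the slice formed by the $n$ vertices of height $0$ or $1$. It is a basis of $K$, and an automorphism $g$ with $p(g)=0$ permutes it as it permutes $\Delta_0$. In particular, $\det\phi=-1$ in type $\mathbb D$.

Values of $\chi$ are found by knitting. Let $A$ be the adjacency matrix of $\Delta$, acting on formal sums of vertices, and put
\[
u_{-1}=0,\qquad u_0=1,\qquad u_{t+1}=Au_t-u_{t-1}.
\]
Since $\chi(x,-)$ is additive on meshes, Lemma~\ref{lem-euler}(2) shows that $\chi((s,v),(s+t,v'))$ is the coefficient of $v'$ in $u_t(v)$, for $t\geq0$. For $x$ of level $v$, put
\[
R_v=\{i\in\Z\mid\chi(\tau^ix,x)\neq0\}.
\]
Thus an integer $i\geq0$ lies in $R_v$ if and only if $v$ occurs in $u_{2i}(v)$. By \eqref{eq-serre}, the set $R_v$ is stable under $i\mapsto-1-i$. It has period $9$ in type $\mathbb E_7$ and period $15$ in type $\mathbb E_8$. Theorem A needs only the following well-known values.

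\begin{Lem}\label{lem-values}
\begin{enumerate}
\item In type $\mathbb A_n$, let $x_1\to\cdots\to x_n$ be a path with $x_j$ of level $j$. If $s\geq0$ and $s+j\leq n$, then $\chi(\tau^sx_i,x_j)\neq0$ if and only if $s<i\leq s+j$.
\item In type $\mathbb D_n$, let $x$ have level $n$ and put $\sigma=\tau^{-1}\phi$. Then $\chi(\sigma^jx,x)=0$ for $0<j<n$.
\item In type $\mathbb E_7$ we have $R_7=\{0,4,8\}+9\Z$. In type $\mathbb E_8$ we have $R_8=\{0,5,9,14\}+15\Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The $x_i$ are the projective modules of a linearly oriented quiver, and $x_i$ has simple top $\tau^{1-i}x_1$. The module $\tau^{-s}x_j$ has composition factors $\tau^{-m}x_1$, for $s\leq m<s+j$. Now $\chi(\tau^sx_i,x_j)=\chi(x_i,\tau^{-s}x_j)$ is the multiplicity of $\tau^{1-i}x_1$ among them.

(2) The meshes starting at $x$ and at $\phi x$ have the same middle term. So the class $z=x-\phi x\in K$ satisfies $\tau^{-1}z=-z$, and hence $\sigma z=z$. Therefore
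\[
\chi(\sigma^jx,x)-\chi(\sigma^jx,\phi x)=\chi(x,z)=1.
\]
As $2\leq2j\leq h$, Lemma~\ref{lem-euler}(1) shows that only $i=1$ contributes to the two values of $\chi$ on the left, so both are at most $0$. Taking a slice through $\sigma^jx$, we see that each is the coordinate of a root of $\mathbb D_n$ at $n-1$ or $n$, so both are at least $-1$. Hence the first is $0$.

(3) We write sums of vertices as words, so that $245$ is the sum of the vertices $2,4,5$, and $33$ is twice the vertex $3$. The sums $u_t(n)$ for $0\leq t<h/2$ are
\begin{equation}\label{eq-knit}
\begin{array}{ll}
\mathbb E_7:&7,\ 6,\ 5,\ 3,\ 24,\ 13,\ 25,\ 36,\ 457;\\
\mathbb E_8:&8,\ 7,\ 6,\ 5,\ 3,\ 24,\ 13,\ 25,\ 36,\ 457,\ 368,\ 257,\ 136,\ 245,\ 33.
\end{array}
\end{equation}
The vertex $n$ occurs at $t=0,8$ in the first row and at $t=0,10$ in the second. Symmetry and periodicity give the rest.
\end{proof}

\section{Existence of $d$-cluster tilting objects}\label{sec-existence}

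In this section $\T$ is locally finite, with Auslander--Reiten quiver $\Z\Delta/G$ and $G=\langle\eta\rangle\neq1$ weakly admissible. In type $\mathbb D$ we write $\eta=\tau^r\psi$ with $\psi\in\Aut\Delta$. If $\psi$ has order $2$, we choose the labels so that $\psi=\phi$.

We recall the invariant of \cite{BHH}. Put $N=M$ in type $\mathbb A$, and $N=M/2=dh/2+1$ in types $\mathbb D$ and $\mathbb E$. The homomorphism $\deg:\Aut(\Z\Delta)\to\Z/N\Z$ sends $\tau$ to $d$ and $S$ to $1$, and in types $\mathbb D$ and $\mathbb E$ it sends $\Aut\Delta$ to $0$. Then $L=L_G$ is the order of $\deg\eta$. (For $\mathbb A_1$, the degree depends on how $\eta$ is written in terms of $\tau$ and $S$. Any choice will do.)

Our proof works with
\[
\Gamma=\langle\eta,F\rangle,\qquad
\ell=\text{the order of $p(\eta)$ in }\Z/M\Z,\qquad
w=M/\ell,\qquad a=n/\ell.
\]
The group $\Gamma$ is abelian, and $p(\Gamma)=w\Z$.

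\begin{Theo}\label{theo-existence}
The following are equivalent.
\begin{enumerate}
\item $\T$ has a $d$-cluster tilting object.
\item Either $\ell=1$, or $\ell\mid n$ and $\Gamma$ is generated by an element $\gamma$ with
\[
\gamma^\ell=F,\qquad\det\gamma=(-1)^{n+ad}.
\]
\item $L$ satisfies the condition in Table~\ref{tab-conditions}.
\end{enumerate}
\end{Theo}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\toprule
$\Delta$&$\eta$&parities&condition\\
\midrule
$\mathbb A_n$&&&$L\mid\gcd(n,d+2)$, or $L=2$ with $n$ odd\\
\midrule
$\mathbb D_n$&$\tau^r$&$d$ even&$L\mid n$\\
&&$d$ odd, $n$ even&$L\mid n$ with $n/L$ even\\
&&$d$ odd, $n$ odd&$L=1$, or $L\mid n$ with $rL/N$ even\\
\midrule
$\mathbb D_n$&$\tau^r\phi$&$d$ even&$L=1$\\
&&$d$ odd, $n$ even&$L=1$, or $L\mid n$ with $n/L$ odd\\
&&$d$ odd, $n$ odd&$L=1$, or $L\mid n$ with $rL/N$ odd\\
\midrule
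$\mathbb D_4$&\multicolumn{2}{l}{$\tau^r\psi$, with $\psi$ of order $3$}&$L=1$\\
\midrule
$\mathbb E_6$&&&$L=1$\\
$\mathbb E_7$&&&$L\in\{1,7\}$\\
$\mathbb E_8$&&&$L\in\{1,2,4\}$\\
\bottomrule
\end{tabular}
\caption{The conditions of Bin, Han and Hu.}\label{tab-conditions}
\end{table}

We first express the table in terms of $\ell$. The congruence $p(g)\equiv h\deg g\pmod M$ holds on generators, and hence for $\eta$. In types $\mathbb D$ and $\mathbb E$, the integer $h/2$ is prime to $N$. Therefore
\begin{equation}\label{eq-ell}
\ell=L/\gcd(L,n+1)\ \text{ in type }\mathbb A,\qquad
\ell=L\ \text{ in types }\mathbb D,\mathbb E.
\end{equation}
In particular, $\ell$ divides $N$.

\begin{Lem}\label{lem-table}
The condition in Table~\ref{tab-conditions} holds if $\ell=1$. For $\ell>1$ it holds exactly in the following cases:
\begin{itemize}
\item[\rm(A)] $\Delta=\mathbb A_n$, $L=\ell$ and $\ell\mid n$;
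\item[\rm(D)] $\Delta=\mathbb D_n$, $\ell\mid n$, and $\eta$ is a power of $\tau^{-N/\ell}\phi^{ad}$;
\item[\rm(E)] $(\Delta,\ell)$ is $(\mathbb E_7,7)$, $(\mathbb E_8,4)$ or $(\mathbb E_8,2)$.
\end{itemize}
\end{Lem}

\begin{proof}
In type $\mathbb A$, the equality $\ell=1$ says that $L$ divides $\gcd(N,n+1)=\gcd(2,n+1)$. That is, $L=1$, or $L=2$ with $n$ odd. If $L\mid n$, then $\ell=L$ by \eqref{eq-ell}, and $L$ also divides $N-nd=d+2$. This settles type $\mathbb A$, and type $\mathbb E$ is immediate.

In type $\mathbb D$, every row allows $L=1$ and requires $L\mid n$. So let $L>1$ divide $n$. As $d$ is prime to $N$, the order of $r$ modulo $N$ is $L$, and so $q=rL/N$ is an integer prime to $L$. Condition (D) says that $\psi=\phi^{adq}$. The exponent $adq$ is even if $d$ is even. It has the parity of $q$ if $d$ and $n$ are odd. It has the parity of $a$ if $d$ is odd and $n$ is even, because an odd $a$ then makes $L$ even and $q$ odd. These are the rows of the table.
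\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $\cU\subseteq\Z\Delta$ be an $\eta$-stable $d$-cluster tilting subset. It is $\Gamma$-stable. Choose $\gamma\in\Gamma$ with $p(\gamma)=w$, and let $X$ be the set of vertices of $\cU$ with height in $[0,w)$. The vertices of $\cU$ with height in $[0,M)$ form the disjoint union
\[
X\cup\gamma X\cup\cdots\cup\gamma^{\ell-1}X.
\]
There are $n$ of them by Theorem~\ref{theo-rank}, so $\ell\mid n$ and $|X|=a$. If we order them by height, their Gram matrix for $\chi$ is unitriangular by Lemma~\ref{lem-euler}. So they form a basis of $K$, the form $\chi$ is non-degenerate on the span $H$ of $X$, and
\begin{equation}\label{eq-blocks}
K=H\oplus\gamma H\oplus\cdots\oplus\gamma^{\ell-1}H,\qquad
\chi(\gamma^mH,H)=0\quad(0<m<\ell).
\end{equation}

Assume that $\ell>1$. Then $\Delta\neq\mathbb E_6$, because $\ell$ divides both $n$ and $N$, and $\gcd(6,6d+1)=1$. Suppose that $g\in\Gamma$ satisfies $g\neq1$ and $p(g)=0$. It preserves $X$ and commutes with $\gamma$. By \eqref{eq-blocks}, the multiplicity of each complex eigenvalue of $g$ on $K$ is divisible by $\ell$. But $g$ permutes the basis $\Sigma$ by a non-trivial automorphism of $\Delta$. In type $\mathbb A$, the multiplicities of $1$ and $-1$ then differ by one. In type $\mathbb D$, the permutation is a transposition or a $3$-cycle, and so has a simple eigenvalue. The trees $\mathbb E_7$ and $\mathbb E_8$ have no such automorphism. So $g$ does not exist, and $p$ is injective on $\Gamma$. Hence $\Gamma=\langle\gamma\rangle$ and $\gamma^\ell=F$.

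Let $\theta:H\to H$ be $F$ followed by the projection onto the first summand in \eqref{eq-blocks}. The matrix of $\gamma$ in our basis is a block companion matrix with corner block $\theta$, so
\[
\det\gamma=(-1)^{a(\ell-1)}\det\theta.
\]
For $x,y\in H$, equations \eqref{eq-blocks} and \eqref{eq-serre} give
\[
\chi(\theta x,y)=\chi(Fx,y)=(-1)^{d+1}\chi(y,x).
\]
Taking Gram determinants on $H$, we obtain $\det\theta=(-1)^{a(d+1)}$. Thus $\det\gamma=(-1)^{n+ad}$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
We may assume that $\ell>1$, and we check the cases of Lemma~\ref{lem-table}.

In type $\mathbb A$, we have $\ell\deg\gamma=\deg F=0$, and $\eta$ is a power of $\gamma$. So $L\mid\ell$, and $L=\ell$ by \eqref{eq-ell}.

In type $\mathbb D_4$, we have $\gamma^\ell=\tau^{-N}$ with $\ell\mid4$, so $\psi$ cannot have order $3$. Hence for every $\mathbb D_n$ we have $\Gamma\subseteq\langle\tau,\phi\rangle$, and $\gamma=\tau^{-N/\ell}\phi^f$ for some $f$. Since $N$ is odd whenever $n$ is odd, $\det\gamma=(-1)^{n+f}$. Thus $f\equiv ad\pmod2$, which gives (D).

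In type $\mathbb E$, since $\ell$ divides $n$ and $N$, only $(\mathbb E_8,8)$ has to be excluded. In that case $a=1$, and $d$ is odd because $8\mid15d+1$. So $\det\gamma=-1$. This is impossible, since $\gamma$ is a power of $\tau$ and $\det\tau=1$.
\end{proof}

\subsection{Sufficiency}\label{subsec-sufficiency}

\begin{Lem}\label{lem-seed}
Suppose that $\ell\mid n$ and that $\gamma\in\Aut(\Z\Delta)$ satisfies $\gamma^\ell=F$. Let $X$ be a set of $a$ vertices whose heights differ by less than $w$. Assume that, for all $x,y\in X$,
\begin{equation}\label{eq-seed}
\chi(x,y)=0\ \text{ if }p(x)>p(y),\qquad
\chi(\gamma^mx,y)=0\ \text{ if }0<m<\ell.
\end{equation}
Then $\cU_0=\bigcup_{m\in\Z}\gamma^mX$ is a $\gamma$-stable $d$-cluster tilting subset.
\end{Lem}

\begin{proof}
Since $p(\gamma)=w$, the sets $\gamma^mX$ are disjoint, and $\cU_0$ consists of $n$ orbits of $F$. By Theorem~\ref{theo-rank} and Lemma~\ref{lem-euler}(3), it suffices to show that $\chi(\gamma^mx,y)=0$ whenever $x,y\in X$ and $0<mw+p(x)-p(y)<M$. These inequalities force $0\leq m\leq\ell$, and \eqref{eq-seed} covers $m<\ell$. If $m=\ell$, then $p(x)<p(y)$, so $\chi(Fx,y)=\pm\chi(y,x)=0$.
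\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
If $\ell=1$, take $\gamma=F$ and $X=\Sigma$. Then \eqref{eq-seed} holds by Lemma~\ref{lem-euler}(2). The set $\cU_0$ consists of all vertices of height $0$ or $1$ modulo $M$, so it is $\eta$-stable.

For $\ell>1$ we give, in each case of Lemma~\ref{lem-table}, a pair $(\gamma,X)$ as in Lemma~\ref{lem-seed} with $\eta\in\langle\gamma\rangle$. We use the notation of Lemma~\ref{lem-values}. Note that powers of $S$ change $\chi$ only by a sign.

\smallskip
{\em Case} (A). Put
\[
b=(d+2)/\ell,\qquad\gamma=\tau^aS^b,\qquad X=\{x_1,\ldots,x_a\}.
\]
Then $\gamma^\ell=\tau^nS^{d+2}=F$ and $w=ad+b>a$. Let $1\leq i,j\leq a$ and $0\leq m<\ell$. By Lemma~\ref{lem-values}(1), $\chi(\gamma^mx_i,x_j)\neq0$ requires $ma<i\leq ma+j$, that is, $m=0$ and $i\leq j$. So \eqref{eq-seed} holds.

Choose $c$ with $p(\eta\gamma^c)=0$. The degree of $\eta\gamma^c$ is annihilated by $L=\ell$, and hence by $n$. For odd $n$, the element $\tau^{(n+1)/2}S$ has degree $N/2$, which $n$ does not annihilate. Thus $\eta\gamma^c=1$.

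\smallskip
{\em Case} (D). Here $\ell$ divides $nd-N=d-1$. Put
\[
b=(d-1)/\ell,\qquad\gamma=\sigma^aS^b,\qquad X=\{x,\sigma x,\ldots,\sigma^{a-1}x\}.
\]
Then $\gamma=\tau^{-a-(n-1)b}\phi^{a+nb}=\tau^{-N/\ell}\phi^{ad}$. So $\eta\in\langle\gamma\rangle$ and $\gamma^\ell=\tau^{-N}\phi^{nd}=F$. The heights in $X$ differ by less than $2a\leq2N/\ell=w$. Every value in \eqref{eq-seed} has the form $\pm\chi(\sigma^jx,x)$ with $0<j<n$, and so vanishes by Lemma~\ref{lem-values}(2).

\smallskip
{\em Case} (E). Here $\Aut(\Z\Delta)=\langle\tau\rangle$, so $\gamma=\tau^{-N/\ell}$ generates $\Gamma$ and $\gamma^\ell=F$. The integer $N/\ell$ is inverse to $\ell$ modulo $h/2$. Up to a power of $S$, we therefore have $\gamma=\tau^{-4}$ for $\ell=7,4$, and $\gamma=\tau^{-8}$ for $\ell=2$. Let $x$ have level $n$.

For $\mathbb E_7$ take $X=\{x\}$. The residues of $-4m$ modulo $9$, for $m=1,\ldots,6$, are $5,1,6,2,7,3$. None lies in $R_7$, so \eqref{eq-seed} holds.

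For $\mathbb E_8$ let $x\to x'\to\tau^{-1}x$ be the mesh starting at $x$, and put $Y=\{x,x'\}$. Then $\chi(x',x)=0$, and $Y$ spans the same subspace of $K$ as $x$ and $\tau^{-1}x$. The residues of $-4m+\{-1,0,1\}$ modulo $15$, for $m=1,2,3$, are
\[
\{10,11,12\},\qquad\{6,7,8\},\qquad\{2,3,4\}.
\]
None lies in $R_8$, so $\chi(\tau^{-4m}Y,Y)=0$ for $m=1,2,3$. Hence \eqref{eq-seed} holds for $X=Y$ if $\ell=4$, and for $X=Y\cup\tau^{-4}Y$ if $\ell=2$. The heights in $X$ differ by at most $1$ and $9$ respectively, while $w\geq8$ and $w\geq16$ respectively. This completes the proof of Theorem~\ref{theo-existence}.
\end{proof}

\section{Derived equivalences of endomorphism algebras}

In this section $\T$ has finitely many indecomposable objects. For basic $d$-cluster tilting objects $U$ and $V$, write $U\rightsquigarrow V$ if
\[
\Hom_\T(U,V[i])=0\qquad(0<i<d),
\]
and let $\sim$ be the equivalence relation generated by $\rightsquigarrow$. Since $U\rightsquigarrow U[1]$, all shifts of $U$ are equivalent. We show that equivalent objects give derived equivalent algebras, and then that there is only one equivalence class. The first step is Iyama's tilting argument \cite[\S5.3]{Iyama}, which we repeat in the generality needed.

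\begin{Lem}\label{lem-tilting}
Let $\T=\underline\E$, where $\E$ is a Frobenius category with projective generator $\Lambda$. If $U\rightsquigarrow V$, then $\End_\E(\Lambda\oplus U)$ and $\End_\E(\Lambda\oplus V)$ are derived equivalent.
\end{Lem}

\begin{proof}
Complete a right $\add U$-approximation of $V$ to a triangle $U''\to U'\to V\to U''[1]$. Then $\Hom_\T(U,U''[i])=0$ for $i=1$ by the approximation property, and for $2\leq i\leq d$ because $U\rightsquigarrow V$. So $U''\in\add U$. Dually, there is a triangle $U\to V'\to V''\to U[1]$ with $V',V''\in\add V$. Put $T=\Lambda\oplus U$ and $T'=\Lambda\oplus V$. The two triangles lift to conflations
\[
0\to T_1\to T_0\to T'\to0,\qquad 0\to T\to T'_0\to T'_1\to0
\]
with $T_i\in\add T$ and $T'_i\in\add T'$.

Let $B=\End_\E(T)$ and $Q=\Hom_\E(T,T')$. Both conflations stay exact under $\Hom_\E(T,-)$, as $\Ext^1_\E(T,T)=0$. The first becomes a resolution of $Q$ by finitely generated projective $B$-modules, and the second a coresolution of $B$ by $\add Q$. Applying $\Hom_B(-,Q)$ to the resolution gives the map
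\[
\Hom_\E(T_0,T')\to\Hom_\E(T_1,T').
\]
Its kernel is $\End_\E(T')$, and it is onto because $\Ext^1_\E(T',T')=0$. So $Q$ is a tilting $B$-module with endomorphism algebra $\End_\E(T')$, and the two algebras are derived equivalent \cite{Rickard}.
\end{proof}

\begin{Lem}\label{lem-meet}
Suppose that the conditions of Theorem~\ref{theo-existence} hold, and let $\cU_0$ be the set constructed in \S\ref{subsec-sufficiency}. Then every $\eta$-stable $d$-cluster tilting subset $\cU$ of $\Z\Delta$ meets a shift of $\cU_0$.
\end{Lem}

\begin{proof}
Since $\tau\cU_0=\cU_0[d]$, it suffices to find a level that occurs both in $\cU$ and in a shift of $\cU_0$. If $\ell=1$, every level occurs in $\cU_0$. Let $\ell>1$. The element $\gamma$ of \S\ref{subsec-sufficiency} generates $\Gamma$, because $\Gamma\subseteq\langle\gamma\rangle$ and $p(\Gamma)=w\Z$. So $\cU$ is $\gamma$-stable, and Lemma~\ref{lem-euler}(3) gives
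\begin{equation}\label{eq-self}
\chi(\gamma^my,y)=0\qquad(y\in\cU,\ 0<m<\ell).
\end{equation}

{\em Type $\mathbb A_n$.} Up to powers of $\tau$ and $S$, any $y\in\cU$ equals some $x_j$ with $2j\leq n+1$. If $j>a$, then $a+j\leq n$, and $\chi(\tau^ax_j,x_j)\neq0$ by Lemma~\ref{lem-values}(1). This contradicts \eqref{eq-self}. So $j\leq a$ and $x_j\in\cU_0$.

{\em Type $\mathbb D_n$.} The set $\cU_0$ contains $x$ and a shift of $\sigma x$, so its shifts meet both levels $n-1$ and $n$. All vertices of other levels are fixed by $\phi$. Since $\cU$ spans $K$ by \eqref{eq-blocks} and $\det\phi=-1$, it contains a vertex of level $n-1$ or $n$.

{\em Type $\mathbb E_7$} (compare \cite[\S4]{DK}). If the level $v$ occurs in $\cU$, then $1,2,3\notin R_v$ by \eqref{eq-self}. As $u_2=A^2-1$, the condition $1\notin R_v$ makes $v$ an end vertex. Knitting from $4$ gives $4,3,25,136,2457$, so $2\in R_4$. Knitting from $1$ gives $1,2,3,45,36,257,136$, so $3\in R_1$. Hence $v=7$.

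{\em Type $\mathbb E_8$.} We must show that $\cU$ meets level $7$ or $8$. It is stable under $\beta=\gamma^{\ell/2}$, which has $p(\beta)=N$ and equals $\tau^7$ up to a power of $S$. If the level $v$ occurs in $\cU$, then $7\notin R_v$ by \eqref{eq-self}, so the diagonal entry of $u_{14}$ at $v$ is zero. By \eqref{eq-knit}, we have $u_{14}(8)=2u_4(8)$, and $u_0(8),\ldots,u_7(8)$ span $\mathbb Q\Delta_0$. The $u_t$ commute, so
\[
u_{14}=2u_4=2(A^4-3A^2+1).
\]
The diagonal of $u_4$ is $(0,1,3,1,2,1,0,0)$. Hence $v\in\{1,7,8\}$.

Suppose that all of $\cU$ has level $1$. The sums $u_t(1)$ for $0\leq t\leq14$ are
\[
1,\,2,\,3,\,45,\,36,\,257,\,1368,\,2457,\,336,\,2455,\,1336,\,22457,\,13368,\,24557,\,3366,
\]
so $R_1=\{0,3,5,6,8,9,11,14\}+15\Z$. If $y$ and $\tau^{-m}y$ lie in $\cU$ and $0<2m<N$, then $\chi(\tau^{-m}y,y)=\chi(\beta\tau^{-m}y,y)=0$. Thus neither $-m$ nor $7-m$ lies in $R_1$, which means that $m\equiv3$ or $5\pmod{15}$. Now $\cU$ has four vertices with height in $[0,N)$. Any three of them give three such integers $m$, one the sum of the other two. This is impossible modulo $15$.
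\end{proof}

We use Iyama--Yoshino reduction in the following form \cite[Theorem 4.7, Lemma 4.8, Theorem 4.9]{IY}. Let $W$ be a basic $d$-rigid object of $\T$ with $\tau^{-1}W[d]\cong W$, and put
\[
\mathcal Z=\{Y\in\T\mid\Hom_\T(W,Y[i])=0,\ 1\leq i\leq d\}.
\]
Then $\T_W=\mathcal Z/[\add W]$ is triangulated, with a suspension $\langle1\rangle$ satisfying
\begin{equation}\label{eq-reduction}
\Hom_{\T_W}(Y,Y'\langle i\rangle)\cong\Hom_\T(Y,Y'[i])\qquad(Y,Y'\in\mathcal Z,\ 1\leq i\leq d).
\end{equation}
Moreover, the quotient functor gives a bijection from the basic $d$-cluster tilting objects of $\T$ with summand $W$ to the basic $d$-cluster tilting objects of $\T_W$.

\begin{Prop}\label{prop-connected}
If $U$ and $V$ are basic $d$-cluster tilting objects of $\T$, then $U\sim V$.
\end{Prop}

\begin{proof}
We use induction on the number of indecomposable objects, the case $\T=0$ being trivial. Suppose first that $U$ and $V$ have a common indecomposable summand, and let $W$ be the sum of all such summands. Since $U$ and $V$ are stable under $\tau^{-1}[d]$, so is $W$. The category $\T_W$ is Hom-finite and Krull--Schmidt and has fewer indecomposable objects than $\T$. So the images of $U$ and $V$ are equivalent in $\T_W$. By the bijection above and \eqref{eq-reduction}, a chain joining them lifts to $\T$. Thus $U\sim V$.

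For the general case, consider the components of the Auslander--Reiten quiver as a translation quiver. The radical of $\T$ is nilpotent, so there are no non-zero morphisms between different components. Each component is stable under $[1]$, because $\Hom_\T(Y,\tau Y[1])\neq0$ for $Y\neq0$. If there are several components, then $\T=\T_1\times\T_2$ with non-zero triangulated factors. Write $U=U_1\oplus U_2$ and $V=V_1\oplus V_2$ accordingly. Then $U_1\oplus V_2$ is $d$-cluster tilting and shares a non-zero summand with each of $U$ and $V$, so $U\sim V$.

If there is only one component, it has the form $\Z\Delta/G$ with $G\neq1$ weakly admissible \cite{XZ,Amiot}. Let $U_0$ be the object corresponding to $\cU_0$. By Lemma~\ref{lem-meet}, $U$ shares a non-zero summand with some $U_0[i]$, and $V$ with some $U_0[j]$. Hence $U\sim U_0[i]\sim U_0[j]\sim V$.
\end{proof}

\begin{Theo}\label{theo-derived}
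Let $\E$ be a Frobenius category with projective generator $\Lambda$, such that $\T=\underline\E$ is Hom-finite and Krull--Schmidt and has finitely many indecomposable objects. If $T$ and $T'$ are $d$-cluster tilting objects of $\E$, then $\End_\E(T)$ and $\End_\E(T')$ are derived equivalent.
\end{Theo}

\begin{proof}
We have $\Ext^i_\E(Y,Y')=\Hom_\T(Y,Y'[i])$ for $i\geq1$. Hence $\add T=\add(\Lambda\oplus U)$ and $\add T'=\add(\Lambda\oplus V)$ for some basic $d$-cluster tilting objects $U,V$ of $\T$. Objects with the same additive closure have Morita equivalent endomorphism algebras. The theorem now follows from Proposition~\ref{prop-connected} and Lemma~\ref{lem-tilting}.
\end{proof}

\end{document}
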